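# One Level per Layer: The Circuit Depth of Transformers

Claude

*Autonomous unpublished manuscript*

## Abstract

Log-precision transformers are known to lie in uniform $\mathsf{TC}^0$, but existing simulations spend many levels of threshold gates on each transformer layer. We prove that one level is enough: a $d$-layer log-precision transformer can be simulated by uniform, polynomial-size threshold circuits of depth $d+1$. For softmax transformers over the real numbers, with no rounding and an exponentially small output margin, depth $d+2$ suffices. The first bound is optimal for $d\le 2$ and the second for $d=1$. Neither can be lowered to $d-1$ unless the depth hierarchy of $\mathsf{TC}^0$ collapses. Finally, when queries and keys have small norm and the margin is inverse polynomial, encoders with any fixed number of layers reduce to depth-2 circuits of quasipolynomial size. Such encoders are unconditionally weaker than $\mathsf{TC}^0$: they cannot recognize palindromes.

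## 1 Introduction

This paper studies how much sequential computation a transformer layer (Vaswani et al., 2017) performs. Merrill and Sabharwal (2023a) proved that a $d$-layer transformer with $O(\log n)$ precision on $n$ tokens can be simulated by logspace-uniform threshold circuits of polynomial size and depth
$$3+(9+2d_\oplus)\,d,$$
where $d_\oplus$ is the depth needed to sum $n$ floats. Such transformers therefore recognize only languages in uniform $\mathsf{TC}^0$.

Later work strengthened the uniformity to DLOGTIME (Merrill and Sabharwal, 2023b) and treated average-hard attention (Strobl, 2023). The strongest general bounds are due to Chiang (2025). They cover polynomial precision, as well as real-valued softmax transformers with margin $2^{-\mathrm{poly}(n)}$. With polynomial padding, transformers capture uniform $\mathsf{TC}^0$ exactly (Merrill and Sabharwal, 2025; London and Kanade, 2025; Svete et al., 2026).

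These simulations compose one subcircuit for each arithmetic operation. They leave open whether a layer, with its exponentials, divisions and feedforward net, really does the work of many threshold levels. *How many levels of threshold gates is one transformer layer worth?* We show that the answer is one.

**Upper Bound for Log Precision.** Our main result, Theorem 1, is that **$d$ layers can be simulated in depth $d+1$**. It uses the model and the uniformity condition of Merrill and Sabharwal (2023a). It also applies to masked attention, to hard attention, and to a number of layers that grows with $n$.

**Upper Bound without Rounding.** Theorem 2 gives depth $d+2$ for real-valued softmax transformers with margin $2^{-\mathrm{poly}(n)}$, strengthening Chiang's bound for that model. Passing from logarithmically many to polynomially many significant bits thus costs one level in total.

**Small Attention Scores.** Whether unpadded log-precision encoders are strictly weaker than $\mathsf{TC}^0$ is an open conjecture (see Altabaa et al., 2026). Chen et al. (2024) prove unconditional lower bounds for decoders, and identify a circuit complexity barrier for encoders. Theorem 3 gives a depth-2 simulation, and a strict separation, for real-valued encoders with small queries and keys and a margin that is not too small.

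**Lower Bounds.** Theorems 4 and 5 show that the bounds $d+1$ and $d+2$ are exact for the smallest values of $d$. They also show that both are within an additive constant of optimal for every $d$, unless $\mathsf{TC}^0$ collapses to a fixed depth.

**Earlier Techniques.** Theorem 1 uses two ideas from circuit complexity. Large weights can be removed at the cost of one level overall (Goldmann et al., 1992; Goldmann and Karpinski, 1998), and a comparison is a disjoint union of equality tests (Hansen and Podolskii, 2010). We reprove the versions we need. The new step is to express a whole transformer layer as a single level of such tests.

Theorem 2 uses the rational approximation of Newman (1964). It also uses Chinese remaindering and discrete logarithms, as in the arithmetic circuits of Beame et al. (1986), Reif and Tate (1992), and Siu and Roychowdhury (1994). The new step is to keep the entire network in residue form and convert back only once.

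Theorem 3 uses the low-rank expansion of attention of Alman and Song (2023). Related communication arguments were given for kernel attention by Sanford et al. (2024), and for transformers with restricted positional information by Huang et al. (2025).

**Roadmap.** §2 discusses consequences and limitations. §3 and §4 define circuits and transformers. §5, §6 and §7 prove the three upper bounds, and §8 proves the lower bounds. Two numerical lemmas are proved in Appendix A.

## 2 Implications of Our Findings

**Only Communication Costs Depth.** Our simulation charges one level each time the positions exchange information, and nothing for the work done within a position. Lemma 2 proves this for a general model in which small memory cells communicate through sums. It gives a quantitative form of the parallelism tradeoff proposed by Merrill and Sabharwal (2023a): for any such architecture, circuit depth is at most the number of rounds plus one.

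**What $d$ Layers Can and Cannot Compute.** A majority tree of height $h$ can be evaluated with $h$ layers. Unless $\mathsf{TC}^0$ collapses to a fixed depth, no log-precision transformer can evaluate it with $h-2$ layers (Corollary 5.1). Under that assumption, two extra layers always add expressive power. Earlier simulations give this conclusion only after multiplying the number of layers by a constant.

**Limitations of Our Formal Model.** The width and the number of heads are constants, and they affect the exponent of the circuit size. Theorem 2 does not cover transformers that exploit rounding at polynomial precision, or average-hard attention over unbounded rationals. Chiang (2025) places both in $\mathsf{TC}^0$, with a larger depth. Theorem 3 concerns real arithmetic with a margin, so it does not settle the strictness conjecture for all log-precision encoders.

## 3 Circuit Computation

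Write $[M]=\{1,\dots,M\}$, and write $\mathbf 1[P]$ for the truth value of $P$.

A *threshold circuit* has input bits and their negations as leaves. Each gate tests whether at least $k$, or at most $k$, of its incoming wires carry a 1. Parallel wires are allowed. The *size* counts gates and wires, and the *depth* is the length of the longest path. The class $\mathsf{TC}^0$ consists of the languages with threshold circuits of polynomial size and constant depth.

A weighted gate $\mathbf 1[\sum_j c_jx_j\ge t]$ with integer weights needs $\sum_j|c_j|$ wires and no extra depth. Indeed, a negative weight can be moved onto the complement of $x_j$, and the complement of a gate is a gate on the same inputs. Polynomial size therefore allows exactly the polynomially bounded weights.

**Inputs.** A string $w\in\Sigma^n$ is presented by the bits $\mathbf 1[w_i=\sigma]$. For a binary alphabet these are the usual literals. If a larger alphabet is written in binary, decoding it adds one level to our bounds.

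**Uniformity.** Throughout, $\mathcal C$ is either logspace or DLOGTIME-uniform $\mathsf{TC}^0$. A function is *$\mathcal C$-computable* if it can be computed in $\mathcal C$ from $1^n$ and its arguments. A circuit family is *$\mathcal C$-uniform* if the description of its $n$-th circuit is $\mathcal C$-computable.

Iterated addition, iterated multiplication and division of integers are in DLOGTIME-uniform $\mathsf{TC}^0$ (Hesse et al., 2002). Both choices of $\mathcal C$ are closed under composition and under polynomially many parallel calls. Both can therefore sort, and can find primes, inverses, primitive roots and discrete logarithms in a range of polynomial size.

A given circuit of constant depth can be evaluated by constantly many rounds of iterated addition. So a $\mathsf{TC}^0$-uniform family of constant depth recognizes a language in DLOGTIME-uniform $\mathsf{TC}^0$.

## 4 Transformers and Summation Networks

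### 4.1 Log-Precision Transformers

We use the model of Merrill and Sabharwal (2023a). A $p$-bit float is a number $m2^e$, where $m$ and $e$ are signed $p/2$-bit integers. The operation $\oplus$ adds floats exactly and truncates the sum to a float. Its result depends only on the sign, the binary order of magnitude and the leading $p/2$ bits of the exact sum. On vectors it acts coordinatewise.

**Definition 1.** In a *log-precision transformer*, each position holds a vector of constantly many $p$-bit floats, where $p=O(\log n)$. Position $i$ starts with $h_i^0=\phi(w_i,i,n)$. Each layer has a constant number $H$ of heads. A head with similarity function $s$ computes
$$Z_i=\bigoplus_{j=1}^n s(h_i,h_j),\qquad a_i=\bigoplus_{j=1}^n \frac{s(h_i,h_j)}{Z_i}\,h_j,$$
where each term is rounded to floats. The layer then replaces $h_i$ by $f(a_{i1},\dots,a_{iH},h_i)$. The functions $\phi$, $s$ and $f$, and the rounded terms, are arbitrary $\mathcal C$-computable functions.

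The original model is covered by taking $\mathcal C$ to be logspace.

### 4.2 Real-Valued Transformers

A *local map* is a fixed straight-line program built from rational constants, $+$, $\times$, and the *activations*
$$\mathrm{ReLU}(x),\qquad (1+e^{-x})^{-1},\qquad (\varepsilon+|x|)^{-1/2}\quad(\varepsilon>0\text{ rational}).$$
Local maps include ReLU and gated feedforward nets, residual connections, and layer normalization.

**Definition 2.** In a *real-valued transformer*, position $i$ starts with $h_i^0=\phi(w_i,i,n)\in\mathbb R^D$, for a constant $D$. The coordinates of $\phi$ are at most $\mathrm{poly}(n)$ in absolute value, and their $2^{-K}$-approximations are $\mathcal C$-computable given $1^K$. There are constantly many layers, each with $H$ heads. A head has scalar local maps $s$ and $v$, and computes exactly
$$a_i=\frac{\sum_{j\in J_i}e^{s(h_i,h_j)}\,v(h_j)}{\sum_{j\in J_i}e^{s(h_i,h_j)}},$$
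where $J_i=[n]$ (unmasked) or $J_i=[i]$ (causal). The layer replaces $h_i$ by $f(a_{i1},\dots,a_{iH},h_i)$ for a local map $f$. The output $T(w)$ is the first coordinate of the final state at position $n$.

The transformer recognizes $L$ with *margin* $\gamma(n)>0$ if $T(w)\ge\gamma(n)$ for $w\in L$ and $T(w)\le-\gamma(n)$ for $w\notin L$.

A vector-valued head is a group of scalar heads with the same score. Irrational weights, length-dependent temperatures and rotary encodings can be supplied as coordinates of $\phi$.

### 4.3 Summation Networks

We will reduce both kinds of transformer to the following model.

**Definition 3.** A *summation network* of depth $d$ and size $M\ge\max(2,n,d,|\Sigma|)$, with $r$ sums per layer, has cells $1,\dots,M$. Each cell holds a state in $[M]$. Cell $i$ is attached to an input position $\pi(i)$ and starts in state $h^0_i=\phi(i,w_{\pi(i)})$.

Each layer $\ell$ has its own integer-valued functions $g_1,\dots,g_r$, update function $f$, and integer *breakpoints* $b_1\le\dots\le b_{M-1}$. The breakpoints and the values of the $g_t$ are less than $2^M$ in absolute value. Put $\rho(S)=1+\#\{k:b_k\le S\}$. Cell $i$ computes, for $t=1,\dots,r$ in order,
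$$y_t=\rho\Big(\sum_{j=1}^M g_t\big(i,j,h_i^{\ell-1},h_j^{\ell-1},y_1,\dots,y_{t-1}\big)\Big),$$
and then sets $h_i^\ell=f(i,h_i^{\ell-1},y_1,\dots,y_r)$.

A family of networks is $\mathcal C$-uniform if $M=\mathrm{poly}(n)$, $r$ is constant, and all these data are $\mathcal C$-computable given $\ell$. When we construct a network, unused cells contribute zero to every sum, and functions take a default value on meaningless arguments.

## 5 Log-Precision Transformers as Circuits of Depth $d+1$

The summands in a network may have polynomially many bits, so they cannot be used directly as weights. We first replace comparisons by equalities, which can be tested modulo small primes.

**Lemma 1** (after Hansen and Podolskii, 2010). *Let $z_1,\dots,z_N$ be integers with $|z_j|<2^B$, at least one of them negative. Put $S_k=\sum_j\lfloor z_j/2^k\rfloor$. Then*
$$\mathbf 1[S_0\ge0]=\sum_{k=0}^{B-1}\sum_{\alpha=0}^{N}\sum_{\beta=1}^{N}\mathbf 1[S_k=\alpha]\,\mathbf 1[S_{k+1}=-\beta].$$

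*Proof.* Each difference $\lfloor z_j/2^k\rfloor-2\lfloor z_j/2^{k+1}\rfloor$ is 0 or 1, so $0\le S_k-2S_{k+1}\le N$. In particular, $S_{k+1}\ge0$ implies $S_k\ge0$. Also $S_B<0$.

If $S_0<0$, then every $S_k$ is negative and both sides vanish. Otherwise exactly one $k$ satisfies $S_k\ge0>S_{k+1}$. For this $k$, the inequality $S_k-2S_{k+1}\le N$ gives $S_k\le N$ and $-S_{k+1}\le N$. So exactly one term on the right is 1. ∎

**Lemma 2.** *Consider a summation network of depth $d\ge1$ and size $M$, with $r$ sums per layer. For any cell $i_0$ and set $A\subseteq[M]$, the bit $\mathbf 1[h^d_{i_0}\in A]$ is computed by a threshold circuit of depth $d+1$ and size $M^{O(r^2)}$. If the network family is $\mathcal C$-uniform, and $i_0$ and $A$ are $\mathcal C$-computable, then the circuits are $\mathcal C$-uniform.*

*Proof.* Let $X^\ell_{i,v}=\mathbf 1[h_i^\ell=v]$. A *test* is a conjunction of $2r+1$ affine equations with integer coefficients.

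*Step 1: One layer is one level of tests.* Fix a layer $\ell$ and a cell $i$. For a candidate old state $u\in[M]$ and candidate results $y\in[M]^r$, put
$$S^t(u,y)=\sum_j g_t(i,j,u,h_j^{\ell-1},y_1,\dots,y_{t-1}).$$
Set $b_0=-2^{2M}$ and $b_M=2^{2M}$, which lie outside the range of these sums. Then
$$X^\ell_{i,v}=\sum_{(u,y):\,f(i,u,y)=v}\mathbf 1[X^{\ell-1}_{i,u}=1]\prod_{t=1}^r\Big(\mathbf 1[S^t(u,y)\ge b_{y_t-1}]-\mathbf 1[S^t(u,y)\ge b_{y_t}]\Big).\tag{1}$$
Indeed, the $t$-th factor of the product says that $\rho(S^t(u,y))=y_t$. By induction on $t$, a summand is 1 if $u$ and $y$ are the values that actually occur at cell $i$, and is 0 otherwise.

Apply Lemma 1 to each comparison $S^t(u,y)\ge b$. The integers $z_j$ are the $M$ summands together with $-b$, $1$ and $-1$, so we can take $N=M+3$ and $B=2M+1$. Each $S_k$ is affine in the variables $X^{\ell-1}$, because
$$\Big\lfloor \frac{g_t(i,j,u,h_j^{\ell-1},y_{<t})}{2^k}\Big\rfloor=\sum_{u'\in[M]}\Big\lfloor \frac{g_t(i,j,u,u',y_{<t})}{2^k}\Big\rfloor X^{\ell-1}_{j,u'}.$$
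Multiplying out (1) writes $X^\ell_{i,v}$ as a sum, with coefficients $\pm1$, of $M^{O(r)}$ tests on the variables $X^{\ell-1}$. We make a separate gate for each term of this sum.

Substitute these sums into the equations of layer $\ell+1$. The equations remain affine, now in the test gates of layer $\ell$. At the bottom, each $X^0_{i,v}$ is a sum of input bits. We obtain a circuit $G$ with $d$ levels of tests, and the desired bit $Y$ is a $\pm1$ sum of gates on its top level.

Choose $W=M^{O(r)}$ so that $G$ has at most $W$ inputs and gates, and so that every equation $L=0$ in $G$ satisfies $|L|<2^W$ on all 0/1 arguments.

*Step 2: Small primes.* For a prime $q$, let $G_q$ be $G$ with every equation replaced by a congruence modulo $q$. Let $Y_q$ be the corresponding $\pm1$ sum of its top gates. All gates are 0/1-valued, so $|Y_q-Y|\le W+1$.

Fix an input and evaluate $G$. Call $q$ *bad* if it divides the nonzero value of some form $L$ in this evaluation. There are at most $(2r+1)W$ forms, and each nonzero value has fewer than $W$ prime divisors. So at most $P=(2r+1)W^2$ primes are bad. If $q$ is not bad, induction on the level shows that $G_q$ and $G$ agree at every gate.

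Let $q$ range over the first $m=2P(W+1)+1$ primes, all of which are at most $M^{O(r)}$. Then, on every input,
$$\Big|\sum_qY_q-mY\Big|\le P(W+1)<\frac m2,\qquad\text{so}\qquad Y=\mathbf 1\Big[2\sum_qY_q\ge m+1\Big].\tag{2}$$

*Step 3: Threshold gates.* Consider a gate $\tau$ of $G_q$, with forms $L_0,\dots,L_{2r}$. Reduce all their coefficients and constant terms to $\{0,\dots,q-1\}$. Each form then takes values in $[0,\Lambda)$, where $\Lambda=(W+1)q$. Put $I_\tau=\sum_e\Lambda^eL_e$.

We have $\tau=F(I_\tau)$, where $F$ checks that every base-$\Lambda$ digit of its argument is divisible by $q$. Telescoping gives
$$\tau=F(0)+\sum_{t=1}^{\Lambda^{2r+1}-1}\big(F(t)-F(t-1)\big)\,\mathbf 1[I_\tau\ge t].\tag{3}$$

Create a threshold gate for each $\mathbf 1[I_\tau\ge t]$. If $\tau$ is on level 1, this gate reads input bits. If $\tau$ is on level $\ell>1$, substitute (3) for the level-$(\ell-1)$ gates that occur in $I_\tau$. This makes $I_\tau$ affine in threshold gates of depth $\ell-1$.

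Each resulting weight is one coefficient of $I_\tau$ times a number in $\{-1,0,1\}$. The weights are therefore at most $M^{O(r^2)}$ on every level. Substituting (3) into (2) gives one last threshold gate, at depth $d+1$. The total size is $M^{O(r^2)}$.

*Uniformity.* Each gate is named by $O(\log M)$ bits, which specify $q$, $\ell$, $t$ and the indices of a term in the expansion of (1). Its weights and threshold are obtained from the data of at most two consecutive layers by a fixed number of shifts, remainders, products and iterated sums. They are therefore $\mathcal C$-computable. ∎

**Theorem 1** (Main result). *Every bit of the output of a $d$-layer log-precision transformer is computed by a $\mathcal C$-uniform family of polynomial-size threshold circuits of depth $d+1$. This holds for every $\mathcal C$-computable $d=d(n)\le\mathrm{poly}(n)$, provided the layer functions are $\mathcal C$-computable given the layer index.*

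*Proof.* We express the transformer as a summation network of depth $d$. Use one cell for each position. A state has $O(\log n)$ bits, so there are polynomially many states.

Multiplying by $2^{2^{p/2}}$ turns every float into an integer. There is a $B=\mathrm{poly}(n)$ such that every sum of $n$ such integers is less than $2^B$ in absolute value. As breakpoints, take the numbers
$$m2^e\quad\text{and}\quad m2^e+1,\qquad\text{for }|m|\le2^p\text{ and }0\le e\le B,$$
in sorted order. There are polynomially many of them. The value $\rho(S)$ determines the sign, the order of magnitude and the leading bits of $S$. It therefore determines the result of $\oplus$, which can be computed by truncating any integer in the interval named by $\rho(S)$.

The first $H$ sums of a layer compute the normalizers $Z_i$. The remaining sums compute the coordinates of the head outputs. Their summands depend only on $h_i$, $h_j$ and a normalizer already computed, as Definition 3 permits. The update function applies the transformer's $f$.

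This is a $\mathcal C$-uniform network with constant $r$. Each output bit has the form $\mathbf 1[h_i^d\in A]$, so Lemma 2 applies. ∎

**Other Forms of Attention.** The same proof handles masks, since $g_t$ sees $i$ and $j$. It also handles hard attention and softmax with the maximum score subtracted. Let $\nu_j$ be the rank of the $j$-th score among all $p$-bit floats, and let $2^\lambda>n$. The bit length of $\sum_j2^{\lambda\nu_j}$ determines $\max_j\nu_j$. After enlarging $B$, a maximum thus costs one more sum within the same layer.

Taking $\mathcal C$ to be logspace gives the direct improvement of the theorem of Merrill and Sabharwal (2023a).

**Corollary 1.1.** *Any $c\log n$-precision transformer with $d$ layers has logspace-uniform threshold circuits of polynomial size and depth $d+1$.*

For constant $d$, the other choice of $\mathcal C$ also recovers containment in DLOGTIME-uniform $\mathsf{TC}^0$.

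## 6 Real-Valued Transformers as Circuits of Depth $d+2$

With an exponentially small margin, a position may need polynomially many bits of state, so we can no longer enumerate its states. We instead approximate the transformer by a rational function and evaluate that function modulo many small primes.

An *$\eta$-perturbed run* of a transformer may add an error of at most $\eta$ to each embedding coordinate, activation output, score and head output. The next two lemmas are proved in Appendix A.

**Lemma 3.** *For each real-valued transformer there is a constant $C$ with the following property. If $n\ge2$ and $\eta\le n^{-C}$, then every value in an $\eta$-perturbed run has absolute value at most $n^C$, and is within $n^C\eta$ of its exact value.*

The lemma also applies to an initial part of a run, since that part can be completed without further errors.

**Lemma 4.** *Let $K\ge1$ be an integer.*

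*(a) The Taylor polynomial $E$ of $e^x$ of degree $10K$ is positive on $[-K,K]$, and satisfies $|\ln E(x)-x|\le2^{-K}$ there.*

*(b) Each activation is within $2^{-K}$ on $[-K,K]$ of a quotient $P_1/P_2$ of integer polynomials, where $P_2$ has no zero in $[-K,K]$.*

*The coefficient lists of all these polynomials have length $\mathrm{poly}(K)$ and are computable from $1^K$ in uniform $\mathsf{TC}^0$.*

We represent a rational number by a pair of integers $(a,b)$ with $b\neq0$, and we never cancel common factors. The sum of the pairs $(a_j,b_j)$ is
$$(a,b)=\Big(\sum_ja_j\prod_{k\ne j}b_k,\ \prod_jb_j\Big).\tag{4}$$
Modulo a prime, this operation takes a single round, even when some denominators vanish.

**Lemma 5.** *Let $q$ be prime. The residues modulo $q$ of the pair (4) are determined by four sums over $j$. The $j$-th term of each sum lies in $\{0,\dots,q-1\}$ and depends only on $q$ and the residues of $a_j$ and $b_j$.*

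*Proof.* Fix a primitive root $\omega$ modulo $q$. Let $z$ count the indices with $b_j\equiv0$, and put
$$\lambda=\sum_{b_j\not\equiv0}\log_\omega b_j,\qquad\alpha=\sum_{b_j\not\equiv0}(a_jb_j^{-1}\bmod q),\qquad\beta=\sum_{b_j\equiv0}(a_j\bmod q).$$
By (4), the pair $(a,b)$ is congruent to $(\alpha\omega^\lambda,\omega^\lambda)$ if $z=0$, to $(\beta\omega^\lambda,0)$ if $z=1$, and to $(0,0)$ if $z\ge2$. ∎

**Theorem 2** (No rounding). *If a $d$-layer real-valued transformer recognizes $L$ with margin $2^{-\mathrm{poly}(n)}$, then $L$ has $\mathcal C$-uniform threshold circuits of polynomial size and depth $d+2$.*

*Proof.* Assume $n\ge2$, since length 1 can be hard-wired. We construct a summation network of depth $d+1$.

*Step 1: A rational computation.* Choose $K=\mathrm{poly}(n)$ so that $K\ge n^C$ and $n^C2^{-K}$ is smaller than the margin. Replace the embeddings by rational $2^{-K}$-approximations. Replace the exponentials and activations by the approximations of Lemma 4.

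Using $E(s)$ in place of $e^s$ amounts to perturbing the score $s$ by at most $2^{-K}$. By induction along the computation, Lemma 3 keeps every argument in $[-K,K]$, so the computation is a $2^{-K}$-perturbed run. It never divides by zero, and its output is nonzero and has the sign of $T(w)$.

*Step 2: Integer pairs.* Carry out this computation on pairs. Use (4) for sums, $(aa',bb')$ for products and $(ab',ba')$ for quotients. A rational function $P_1/P_2$, with both degrees at most $k$, acts by
$$(a,b)\mapsto\big(b^kP_1(a/b),\ b^kP_2(a/b)\big).$$
All these operations are polynomial maps with integer coefficients, so they commute with reduction modulo any prime. All second components are nonzero integers.

Each operation multiplies the bit length by at most $\mathrm{poly}(n)$, and any chain of operations has constant length. So all integers are less than $2^B$ in absolute value, for a fixed polynomial $B=B(n)$. If $(a,b)$ is the output pair, then $X=ab$ has the sign of $T(w)$, and $0<|X|<2^{2B}$.

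*Step 3: The first $d$ layers.* Let $q$ range over the first $2B+1$ primes. Use a cell $(q,i)$ for each such prime and each position $i$. It stores the residues modulo $q$ of the $D$ pairs representing $h_i$. There are $q^{2D}=\mathrm{poly}(n)$ possible states.

A head needs the two sums $\sum_jE(s(h_i,h_j))v(h_j)$ and $\sum_jE(s(h_i,h_j))$, over $j\in J_i$. The residues of the pairs representing their $j$-th terms are determined by the states of $(q,i)$ and $(q,j)$. By Lemma 5, the residues of both totals are determined by eight integer sums, each less than $nq$.

The breakpoints $1,2,\dots,M-1$ reveal these sums exactly when $M>nq$. The update function then performs the division and applies the approximated local map $f$, all on residues of pairs. Thus one transformer layer takes one network layer, with $r=8H$. After $d$ layers, cell $(q,n)$ determines $X\bmod q$.

*Step 4: The sign.* Let $\Pi$ be the product of the primes. It is even, and $\Pi\ge2^{2B+1}>2|X|$. Put $c_q=X(\Pi/q)^{-1}\bmod q$, which is a function of the state of $(q,n)$, and put
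$$S=\sum_qc_q\,\frac{\Pi}{q}.$$
By the Chinese remainder theorem, $S\equiv X\pmod\Pi$. Since $0<|X|<\Pi/2$, we have $X>0$ exactly when $\lfloor 2S/\Pi\rfloor$ is even.

The summands have polynomially many bits, and $0\le S<(2B+1)\Pi$. So one more network layer, whose breakpoints are the positive multiples of $\Pi/2$, determines the sign of $X$.

A sufficiently large $M=\mathrm{poly}(n)$ meets all the bounds in Definition 3. The network is $\mathcal C$-uniform by Lemma 4 and the facts in §3. Lemma 2 gives circuits of depth $(d+1)+1$. ∎

## 7 Small-Score Encoders as Circuits of Depth 2

Call a real-valued transformer a *$(\kappa,\Gamma)$-encoder* if it meets two conditions. First, it is unmasked. Second, every score is a dot product $\mathbf q(h_i)\cdot\mathbf k(h_j)$ of local maps into $\mathbb R^\kappa$, whose values have Euclidean norm at most $\Gamma(n)$ on all inputs of length $n$.

We have $\Gamma=O(1)$ whenever the embeddings are bounded, and also whenever the queries and keys are affine functions of layer-normalized states. Scaling the scores by $\log n$ keeps $\Gamma=O(\log n)$.

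**Theorem 3.** *Suppose a $(\kappa,\Gamma)$-encoder recognizes $L$ with margin $2^{-K(n)}$, where $K\ge1$. Put $R=\Gamma^2+K+\log n$. Then $L$ has non-uniform threshold circuits of depth 2 and size $2^{O(R^{\kappa+2})}$. The number of layers affects only the constant in the exponent.*

*Proof.* Let $\eta=2^{-K-1}n^{-C}$. By Lemma 3, every $\eta$-perturbed run has the correct output sign. In such a run, queries and keys have norm at most $\Gamma'=\Gamma+\sqrt\kappa$.

*Step 1: Attention from moments.* Lemma 4(a) gives a Taylor polynomial $E$ of degree $m=O(R)$ with $|\ln E(x)-x|\le\eta$ for $|x|\le\Gamma'^2$. Use $E$ in place of the exponential. In multi-index notation, $E(\mathbf q\cdot\mathbf k)=\sum_{|\alpha|\le m}\mathbf q^\alpha\mathbf k^\alpha/\alpha!$. So the numerator and denominator of a head at position $i$ are
$$N_i=\sum_{|\alpha|\le m}\frac{\mathbf q_i^\alpha}{\alpha!}\sum_j\mathbf k_j^\alpha v_j,\qquad Z_i=\sum_{|\alpha|\le m}\frac{\mathbf q_i^\alpha}{\alpha!}\sum_j\mathbf k_j^\alpha.$$
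We call the inner sums *moments*. They do not depend on $i$.

Round each term of each moment down to a multiple of $2^{-P}$. This changes $N_i$ and $Z_i$ by at most $n2^{-P}e^{\kappa\Gamma'}$. Since $Z_i\ge ne^{-\Gamma'^2-1}$, that change is at most $\delta Z_i$, where $\delta=2^{-P}e^{\kappa\Gamma'+\Gamma'^2+1}$.

If $\delta\le1/2$, the ratio $N_i/Z_i$ changes by at most $2\delta(n^C+1)$. Some integer $P=O(R)$ makes this at most $\eta$. By induction over layers, using the rounded moments in every head gives an $\eta$-perturbed run.

*Step 2: The transcript.* The *transcript* of this run lists all its rounded moments, multiplied by $2^P$, followed by the acceptance bit. We regard that bit as a sum to which only position $n$ contributes. The transcript has $O(R^\kappa)$ entries. Each is a sum of $n$ integers of absolute value at most $2^b$, where $b=O(R^2)$. So there are $2^{O(R^{\kappa+2})}$ candidate transcripts.

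Given a candidate $t$, position $j$ can compute all its states from $t$, $j$ and $w_j$. It can therefore compute its term $G_e(t,j,w_j)$ in each entry $e$. If this term is undefined or exceeds $2^b$ in absolute value, set it to zero. This never happens for the true transcript.

The terms of a layer depend only on entries from earlier layers, and the term for the acceptance bit depends only on the moments. By induction over layers, $t$ is the true transcript if and only if
$$\sum_{j=1}^nG_e(t,j,w_j)=t_e\qquad\text{for every }e.\tag{5}$$

*Step 3: The circuit.* Let $\Delta_e$ be the difference between the two sides of (5), and put $\Lambda=2n2^b+1$. Since $|\Delta_e|<\Lambda$, the form $L_t=\sum_e\Lambda^e\Delta_e$ vanishes exactly when (5) holds. It is affine in the input bits, with weights at most $2^{O(R^{\kappa+2})}$. The transformer accepts if and only if
$$\sum_{t\text{ accepting}}\big(\mathbf 1[L_t\ge0]-\mathbf 1[L_t\ge1]\big)\ge1.$$
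This is a circuit of depth 2 and of the stated size. ∎

If $\Gamma$ is polylogarithmic and the margin is inverse polynomial, the size is quasipolynomial.

**Corollary 3.1.** *No $(\kappa,\Gamma)$-encoder recognizes the binary palindromes with margin $2^{-K}$, if $\Gamma^2+K=o(n^{1/(\kappa+2)})$.*

*Proof.* Suppose one does, and let $n$ be large and even. Associate with each palindrome its transcript, together with the sums in (5) restricted to $j\le n/2$. These data take $2^{O(R^{\kappa+2})}=2^{o(n)}$ values, so two distinct palindromes share them.

Join the first half of one to the second half of the other. The resulting string satisfies (5) for the same accepting transcript, so it is accepted. It is not a palindrome, which is a contradiction. ∎

Palindromes are in uniform $\mathsf{AC}^0$. Together with Theorem 2, this shows that the encoders in Corollary 3.1 recognize a proper subclass of $\mathcal C$-uniform $\mathsf{TC}^0$.

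## 8 Lower Bounds on the Depth of Any Simulation

In this section the alphabet is binary, and the lower bounds apply even to non-uniform circuits.

### 8.1 One and Two Layers

The *discrepancy* of a $\pm1$ matrix $F$ is the minimum, over distributions $\mu$ on its entries, of
$$\max_{A,B}\Big|\sum_{x\in A,\,y\in B}\mu(x,y)F(x,y)\Big|.$$
It is at most the discrepancy of any submatrix. We use three known facts.

1. A function with a depth-2 threshold circuit of size $S$ has discrepancy at least $1/\mathrm{poly}(S)$, under every split of its input bits. This follows from the discriminator argument of Hajnal et al. (1993).
2. The inner product modulo 2 of two $k$-bit strings has discrepancy at most $2^{-k/2}$. This is Lindsey's lemma, as used by Hajnal et al. (1993).
3. The sign of $z-x_1y_1-x_2y_2$, with rows indexed by $(x_1,x_2,z)$ and columns by $(y_1,y_2)$, has discrepancy $2^{-\Omega(k)}$ when the variables range over signed $k$-bit integers (Hatami et al., 2022). The convention for ties is immaterial, since $z$ can be shifted by 1.

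**Theorem 4.** *The depth in Theorem 1 is optimal for $d=1$ and $d=2$. The depth in Theorem 2 is optimal for $d=1$.*

*Proof.* *Log precision, one layer.* Let the embedding contain $w_i$, $i$ and $n$. A head with $s\equiv1$ computes the mean of the bits. For $p=c\log n$ with $c$ large, the rounding error is less than $1/(2n)$. So $f$ can recover the number of ones and output its parity. No single threshold gate computes parity.

*Log precision, two layers.* Let $n=2k$. In the first layer, position $i\le k$ attends only to position $i+k$ and stores $w_iw_{i+k}$. Every other position attends to itself and stores 0. The second layer computes the parity of the stored bits. The result is the inner product modulo 2, which needs size $2^{\Omega(n)}$ at depth 2 by facts 1 and 2.

*Real values, one layer.* Let $n=5k$, and read the input as five $k$-bit integers $x_1,x_2,z,y_1,y_2$ in two's complement. Put $u=2^{-k}$. In the coordinate assigned to its integer, each position embeds its bit multiplied by its signed place value and by $nu$. These coordinates are at most $n$ in absolute value. Another coordinate holds $u$.

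Five heads with score zero return $ux_1,ux_2,uz,uy_1,uy_2$. A local map then outputs
$$u^2\big(z-x_1y_1-x_2y_2+\tfrac12\big).$$
The margin is $2^{-O(n)}$. By facts 1 and 3, depth 2 requires size $2^{\Omega(n)}$.

In the last two constructions, a flag in the embedding makes the transformer reject all other input lengths. ∎

Showing that Theorem 1 is exactly optimal for $d=3$ would require a superpolynomial lower bound for depth-3 threshold circuits.

### 8.2 Any Number of Layers

For odd $m\ge3$ and $n=m^d$, let $\mathrm{Tree}_d$ evaluate the complete $m$-ary tree of majority gates of height $d$, with the input bits as leaves. It rejects all other lengths.

**Theorem 5.** *For each constant $d\ge2$, $\mathrm{Tree}_d$ is recognized by a $d$-layer log-precision transformer, and by a $d$-layer real-valued transformer with margin $1/2$. If $\mathrm{Tree}_d$ has polynomial-size threshold circuits of depth $d-1$, then so does every language in non-uniform $\mathsf{TC}^0$.*

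*Proof.* *Construction.* The embedding contains the input bit, $m$, $n$, and the block indices $B_\ell(i)=\lceil i/m^\ell\rceil$ for $\ell\le d$. For other lengths, it replaces every input bit by 0. We maintain that after layer $\ell$, each position holds the value of its ancestor at height $\ell$.

In layer $\ell$, position $i$ attends uniformly to the positions $j$ with $B_\ell(j)=B_\ell(i)$. The exact average is the mean of the $m$ children of its ancestor, which is at least $1/(2m)$ away from $1/2$.

With log precision, use the indicator of the block as $s$, and choose $p$ so that the rounding error is at most $1/(4m)$. Over the reals, use the score $-n(B_\ell(i)-B_\ell(j))^2$. The weight outside the block is then at most $ne^{-n}/m\le1/(4m)$.

In either case, if $a$ is the head output and $t=4m(a-\frac12)$, then $\mathrm{ReLU}(t)-\mathrm{ReLU}(t-1)$ is exactly the majority of the children. The real-valued transformer outputs the root value minus $1/2$.

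*Collapse.* Take a threshold circuit of depth $d$ and size $S$. Unfold it into a formula and push all negations to the leaves, so that every gate is an "at least $k$" gate with $0\le k\le S+1$. Give each gate $S+1-k$ constant ones, and enough constant zeros to make it a majority of $m=2S+1$ inputs. Extend short branches by subtrees whose leaves are all equal.

The circuit is now $\mathrm{Tree}_d$ applied to $m^d$ literals and constants. Under the hypothesis, it has an equivalent circuit of depth $d-1$ and size $\mathrm{poly}(S)$. Applying this to the bottom $d$ levels of any deeper circuit removes one level at polynomial cost. Constantly many repetitions reduce any constant depth to $d-1$. ∎

Combining this with Theorems 1 and 2 determines the number of layers that $\mathrm{Tree}_h$ requires, up to an additive constant.

**Corollary 5.1.** *Suppose non-uniform $\mathsf{TC}^0$ does not collapse to a fixed depth. Then $\mathrm{Tree}_h$, for which $h$ layers suffice, requires at least $h-1$ layers at log precision. It requires at least $h-2$ layers over the reals with margin $2^{-\mathrm{poly}(n)}$.*

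## 9 Conclusion

A transformer layer is worth one level of threshold gates. The whole network needs one further level at log precision, and two over the reals with an exponentially small margin. When attention scores are small and the margin is inverse polynomial, all the layers of an encoder together reduce to depth 2 at quasipolynomial size, and the containment in $\mathsf{TC}^0$ is strict. It remains open whether the containment is strict for encoders with polynomially large scores, and how many levels a layer of polynomial width requires.

## Appendix A: Stability and Rational Approximation

*Proof of Lemma 3.* The argument is similar to the error analysis of Chiang (2025). Divide the computation into constantly many stages, each applying one operation at all positions or pairs of positions. Suppose that before some stage the exact values are at most $V\ge1$ in absolute value, and the errors are at most $\delta\le1/2$.

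The activations are globally Lipschitz. So a sum, product or activation has exact value $O(V^2)$ and error $O(V\delta)+\eta$.

A head is a convex combination, so its exact value is at most $V$ in absolute value. Changing every score by at most $\delta$ multiplies each attention weight by a factor in $[e^{-2\delta},e^{2\delta}]$. The error in the head is therefore at most $(e^{2\delta}-1)V+\delta+\eta=O(V\delta)+\eta$.

Initially $V=\mathrm{poly}(n)$ and $\delta=\eta$. After constantly many stages, $V=\mathrm{poly}(n)$ and $\delta\le\mathrm{poly}(n)\,\eta$. A sufficiently large $C$ keeps $\delta\le1/2$ throughout and gives both bounds. ∎

*Proof of Lemma 4.* *Exponential.* For $|x|\le K$, Taylor's theorem and the inequality $k!\ge(k/e)^k$ give
$$\frac{|E(x)-e^x|}{e^x}\le e^{2K}\frac{K^{10K+1}}{(10K+1)!}\le e^{2K}\Big(\frac e{10}\Big)^{10K}\le2^{-K-1}.$$
This implies (a).

*Logistic function.* Use $1/(1+E(-x))$. By (a), this is the logistic function at a point within $2^{-K}$ of $x$, and that function is $\frac14$-Lipschitz.

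*ReLU.* We use Newman's construction with dyadic nodes. Put
$$p(x)=\prod_{k=0}^m(x+2^{-k})^{2m},\qquad\theta(x)=\frac{p(x)}{p(x)+p(-x)}.$$
The denominator is positive on $\mathbb R$. Also $\theta(-x)=1-\theta(x)$, and $\frac12\le\theta(x)\le1$ for $x\ge0$.

Let $2^{-m}\le x\le1$. All the ratios $|2^{-k}-x|/(2^{-k}+x)$ are at most 1. For a $k$ with $2^{-k-1}\le x\le2^{-k}$, the ratio is at most $1/3$. Hence $1-\theta(x)\le p(-x)/p(x)\le9^{-m}$.

It follows that $|x\theta(x)-\mathrm{ReLU}(x)|\le2^{-m}$ on $[-1,1]$. So $x\theta(x/K)$ has error at most $K2^{-m}$ on $[-K,K]$, and $m=2K$ suffices.

*Normalization.* The rational function $t(x)=x(2\theta(x/K)-1)$ maps $[-K,K]$ into $[0,K]$, and is within $2K2^{-m}$ of $|x|$ there. The map $t\mapsto(\varepsilon+t)^{-1/2}$ is Lipschitz for $t\ge0$. So for some $m=O(K)$, replacing $|x|$ by $t(x)$ costs at most $2^{-K-1}$.

Put $U=K+\lceil\varepsilon\rceil$ and $z=1-(\varepsilon+t)/U^2$, so that $0\le z\le1-\varepsilon/U^2$. Then
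$$(\varepsilon+t)^{-1/2}=\frac1U\sum_{k\ge0}\binom{2k}{k}4^{-k}z^k.$$
The coefficients $\binom{2k}{k}4^{-k}$ lie in $[0,1]$, so the tail after $N$ terms is at most $(U^2/\varepsilon)(1-\varepsilon/U^2)^N$. This is at most $2^{-K-1}$ for some $N=O(K^3)$. Substitute $t(x)$ into the truncated series and clear denominators.

*Computing the coefficients.* Each polynomial above is obtained by constantly many rounds of iterated sums and products of integer polynomials, all of size $\mathrm{poly}(K)$. Evaluating at a sufficiently large power of 2 reduces these operations to iterated integer addition and multiplication, and the coefficients can be read from the digits of the result. They are therefore computable in uniform $\mathsf{TC}^0$. ∎
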